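\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\si}{\sigma}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Projector Matrix Product Operators, Conditional Expectations
and Higher Relative Commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bi-unitary connection whose subfactor has finite depth,
Kawahigashi identified the $k$th higher relative commutant with the range
of the projector matrix product operator of length $k$. We give a short
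proof of this theorem. After a rescaling, the projector is the limit of
the powers of a single operator, and this operator computes a conditional
expectation between string algebras. Both inclusions follow from these
two facts. We need neither error estimates nor Ocneanu's compactness
theorem.
\end{abstract}

\section{Introduction}

Bi-unitary connections are finite numerical data from which one builds
subfactors in the sense of Jones \cite{J1}. They also occur in the tensor
network description of two-dimensional topological order, as the
4-tensors of Bultinck, Mari\"en, Williamson, \c Sahino\u glu, Haegeman
and Verstraete \cite{BMWSHV}; see \cite{K1} for this correspondence.
Closing a row of $k$ such tensors into a ring gives a matrix product
operator $O_a^k$, and the combination
$P^k=\sum_a \frac{d_a}{w}O_a^k$ is the projector matrix product operator.
Kawahigashi \cite[Theorem 3.3]{K2} proved that its range is naturally
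isomorphic to the higher relative commutant
$A'_{\infty,0}\cap A_{\infty,k}$. We reprove this as Theorem \ref{main},
with the same hypotheses and the same isomorphism. In particular, the
connection need not be flat.

The proof in \cite{K2} takes one inclusion from Ocneanu's compactness
theorem \cite{O}, \cite[Theorem 11.15]{EK}, which describes the relative
commutant by flat fields of strings. For the other, it places a field
$\si$ at level $2n$ of the string algebras, as an element $\si^{(n)}$,
and projects this onto the relative commutant at a much later level.
The resulting coefficients involve ratios of numbers of paths. They match
those of $P^k$ only asymptotically, so one has to control several errors,
construct a Cauchy subsequence and compare dimensions.

We project in the opposite direction, from level $2n+2$ onto the whole
algebra at level $2n$. The coefficients are then ratios of traces, which
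are exactly the Perron--Frobenius weights. This gives an operator $T$,
independent of $n$, with
\[
E_{A_{2n,k}}(\si^{(n+1)})=(T\si)^{(n)},
\]
and the powers of $T$ converge to a conjugate of $P^k$. Each inclusion
then takes one paragraph, and the compactness theorem is a by-product.

The ingredients have precedents. Jones described the standard invariant
arising from a commuting square as the top eigenspace of a transfer
matrix \cite[Section 2.11]{J2}, \cite[Introduction]{J3}. Izumi \cite{I}
studied relative commutants through fixed points of Markov operators.
The work closest to our method is that of Das, Ghosh, Ghosh and C.~Jones
\cite{DGGJ}, who describe intertwiners by bounded sequences linked by
completely positive ``loop operators'' and prove flatness of such
sequences in the periodic case. Our $T$ is an operator of this kind, and
the sequence $(\rho_n)$ in our proof is an instance of their bounded
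quasi-flat sequences. The use of $T(\si^*\si)-\si^*\si$ is the usual
argument for fixed points of a Schwarz map, as in
\cite[Proposition 3.20]{FR}, and the limit (\ref{PF}) below is also used
in \cite{K2}. Our contribution is to apply these ideas directly to
$P^k$; the steps taken from them are all proved below. For later work
relating flat fields to the zipper condition of \cite{BMWSHV}, see
\cite{K3}, \cite{K4}.

\section{A bi-unitary connection and its string algebras}

This section recalls the setting of \cite[Section 2]{K2}. The general
references are \cite[Sections 11.2, 11.3]{EK} and \cite[Section 3]{AH}.

Let $\cG,\cG',\cH,\cH'$ be finite connected bipartite graphs, each with
at least two edges, on the vertex sets $V_0\sqcup V_3$, $V_1\sqcup V_2$,
$V_0\sqcup V_1$, $V_3\sqcup V_2$, respectively. The vertices carry
weights $\mu_x>0$ which form a Perron--Frobenius eigenvector of each
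graph, with eigenvalue $\gamma_1$ for $\cG,\cG'$ and $\gamma_2$ for
$\cH,\cH'$. A path $\xi$ has source $s(\xi)$, range $r(\xi)$ and reversal
$\tilde\xi$. Paths always form an orthonormal basis of their span, and
inner products are linear in the first variable.

A \emph{cell} is a square as on the left of Figure \ref{row}, with
$x\in V_0$ and with edges $\xi,\eta,\zeta,\theta$ of
$\cG,\cG',\cH,\cH'$, respectively. A \emph{connection} is a complex
function $W$ on cells. It is \emph{unitary} if the map
\begin{equation}\label{basis}
\xi\cdot\theta\longmapsto
\sum_{\zeta,\eta}W(\xi,\theta;\zeta,\eta)\,\zeta\cdot\eta
\end{equation}
is unitary. Throughout the paper, $x,u,y,v$ denote the corners as in
Figure \ref{row}, so that $\zeta$ goes from $x$ to $y$ and $\theta$ from
$u$ to $v$. We put
\[
c_{\zeta\theta}=\sqrt{\frac{\mu_x\mu_v}{\mu_u\mu_y}}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
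\draw[thick,->] (0,1)--(1,1) node[midway,above]{$\xi$};
\draw[thick,->] (0,0)--(1,0) node[midway,below]{$\eta$};
\draw[thick,->] (0,1)--(0,0) node[midway,left]{$\zeta$};
\draw[thick,->] (1,1)--(1,0) node[midway,right]{$\theta$};
\node at (0.5,0.5){$W$};
\node[above left] at (0,1){$x$};
\node[above right] at (1,1){$u$};
\node[below left] at (0,0){$y$};
\node[below right] at (1,0){$v$};
\draw[thick,->] (3.5,1)--(7.5,1) node[midway,above]{$\xi$};
\draw[thick,->] (3.5,0)--(7.5,0) node[midway,below]{$\eta$};
\draw[thick,->] (3.5,1)--(3.5,0) node[midway,left]{$\zeta$};
\draw[thick,->] (7.5,1)--(7.5,0) node[midway,right]{$\theta$};
\draw[thick,->] (4.5,1)--(4.5,0);
\draw[thick,->] (5.5,1)--(5.5,0);
\draw[thick,->] (6.5,1)--(6.5,0);
\node at (4,0.5){$X$};
\node at (5,0.5){$X'$};
\node at (6,0.5){$X$};
\node at (7,0.5){$\cdots$};
\node[above left] at (3.5,1){$x$};
\node[above right] at (7.5,1){$u$};
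\node[below left] at (3.5,0){$y$};
\node[below right] at (7.5,0){$v$};
\end{tikzpicture}
\caption{A cell and a row of cells}
\label{row}
\end{figure}

The mirror image of a cell, in either direction, is given the value
$c_{\zeta\theta}\overline{W(\xi,\theta;\zeta,\eta)}$. Exchanging left and
right defines a connection $W'$, and exchanging top and bottom defines
$\bar W$. These two operations are commuting involutions. We assume that
$W$ is \emph{bi-unitary}, that is, $W$ and $W'$ are unitary.

The value of a rectangle of cells with given boundary is the product of
the values of its cells, summed over the interior edges. The factors $c$
of the cells cancel except at the four outer corners. Hence we have the
\emph{reflection rule}: reflecting a rectangle with left side $\zeta$ and
right side $\theta$ conjugates its value and multiplies it by
$c_{\zeta\theta}$.

Tile a quadrant with $W$ and its reflections, and put a fixed vertex
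$*\in V_0$ at the upper left corner. Consider the span of the paths from
$*$ along a route with $n$ steps down and $k$ steps to the right. The
spaces for different routes are identified by applying (\ref{basis})
cell by cell. The string algebra $A_{n,k}$ consists of the operators on
this space which preserve the range of a path. Its matrix units are the
strings $(p,q)=|p\rangle\langle q|$ with $r(p)=r(q)$. The embeddings into
$A_{n+1,k}$ and $A_{n,k+1}$ and the compatible trace are
\[
(p,q)\longmapsto\sum_e(p\cdot e,q\cdot e),\qquad
\tr((p,q))=\delta_{p,q}\,\gamma_1^{-k}\gamma_2^{-n}
\frac{\mu_{r(p)}}{\mu_*}.
\]
The weak closures of $\bigcup_nA_{n,k}$ and $\bigcup_kA_{n,k}$ for this
trace are denoted by $A_{\infty,k}$ and $A_{n,\infty}$. The $k$th higher
relative commutant of $A_{\infty,0}\subset A_{\infty,1}$ is
$A'_{\infty,0}\cap A_{\infty,k}$.

We now fix $k\ge1$. Let $E_n$ be the trace-preserving conditional
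expectation from $A_{\infty,k}$ onto $A_{2n,k}$. For $z\in A_{2n+2,k}$
and a string $(p,q)\in A_{2n,k}$, the equality
$\tr(E_n(z)(p,q))=\tr(z(p,q))$ reads
\begin{equation}\label{E}
\langle E_n(z)p,q\rangle=\gamma_2^{-2}\sum_\theta
\frac{\mu_{r(\theta)}}{\mu_{s(\theta)}}
\langle z(p\cdot\theta),q\cdot\theta\rangle,
\end{equation}
where $\theta$ runs over the vertical paths of length 2 from $r(p)$.

Let $\Path^k_{x,u}$ be the span of the paths of length $k$ on $\cG$ from
$x\in V_0$ to $u$, and put
\[
B_k=\bigoplus_{x,u}\End(\Path^k_{x,u}).
\]
An element $\si\in B_k$ is called a \emph{field of strings}, and $\si_x$
denotes its part with source $x$. Let $\cK^n_x$ be the span of the paths
of length $2n$ on $\cH$ from $*$ to $x$. Going down first and then to the
right, we see that $A_{2n,k}$ acts on
$\bigoplus_{x,u}\cK^n_x\otimes\Path^k_{x,u}$ and that
$A_{2n,0}=\bigoplus_x\End(\cK^n_x)\otimes1$. Therefore
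\begin{equation}\label{field}
B_k\ni\si\longmapsto\si^{(n)}=\bigoplus_x 1_{\cK^n_x}\otimes\si_x
\in A'_{2n,0}\cap A_{2n,k}
\end{equation}
is a surjective unital $*$-homomorphism, and $\si^{(0)}=\si_*$. As $\cH$
is connected, there is $n_0$ such that all $\cK^n_x$ are nonzero for
$n\ge n_0$. For these $n$, the map (\ref{field}) is a $*$-isomorphism.

Connections are multiplied by stacking them vertically and added by
taking disjoint unions of their vertical edges. They are equivalent if
they differ by unitary changes of basis of the vertical edges with given
ends. Put $\tilde W=W\bar W$, and let $\{W_a\}_{a\in V}$ represent the
irreducible summands of its powers, so that
$\tilde W^m\cong\bigoplus_aL_a^mW_a$. Let $d_a$ be the Perron--Frobenius
eigenvalue of the vertical graph of $W_a$. The trivial connection is
denoted by $W_1$ and has $d_1=1$.

As in \cite{K2}, we use the correspondence between connections and
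bimodules \cite[Section 3]{AH}. It says that $V$ is the set of even
vertices of the principal graph of $A_{0,\infty}\subset A_{1,\infty}$,
with initial vertex $1$, and that the even-by-odd adjacency matrix
$\Gamma$ of this connected graph satisfies
\[
L_a^m=((\Gamma\Gamma^t)^m)_{1,a},\qquad
\Gamma\Gamma^t(d_a)_a=\gamma_2^2\,(d_a)_a.
\]
We assume \emph{finite depth}, that is, $V$ is finite. (By
\cite[Corollary 2.2]{S}, it is equivalent to assume finite depth for
$A_{\infty,0}\subset A_{\infty,1}$.) Put $w=\sum_ad_a^2$. The matrix
$\gamma_2^{-2}\Gamma\Gamma^t$ is positive semidefinite, and by the
Perron--Frobenius theorem its largest eigenvalue is $1$ and is simple.
Its powers thus tend to the projection $(d_ad_b/w)_{a,b}$, so
\begin{equation}\label{PF}
\lim_{m\to\infty}\gamma_2^{-2m}L_a^m=\frac{d_a}{w}.
\end{equation}

\section{A conditional expectation and the projector matrix product
operator}

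We first recall the operators of \cite[Section 3]{K2}. The matrix product
operator $O_a^k$ acts on the span of the loops of length $2k$ on $\cG$
based in $V_0$. Its coefficient $\langle O_a^k\xi,\eta\rangle$ is the
value of the row of $2k$ cells $W_a,W'_a,\dots,W_a,W'_a$ with top $\xi$,
bottom $\eta$ and the same edge $\zeta$ at both ends, summed over
$\zeta$. (Each pair $W_a,W'_a$ is one 4-tensor, up to factors which
cancel around the ring.) The projector matrix product operator is
$P^k=\sum_a\frac{d_a}{w}O_a^k$.

It is convenient to fold loops into strings. Let $X$ be a bi-unitary
connection with both horizontal graphs $\cG$. Define
$X_{\zeta\theta}\colon\Path^k_{x,u}\to\Path^k_{y,v}$ by letting
$\langle X_{\zeta\theta}\xi,\eta\rangle$ be the value of the row of $k$
cells in Figure \ref{row}, and extend it by zero to the other path
spaces. We have a positive map
\[
\tilde O_X\colon B_k\to B_k,\qquad
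\tilde O_X(\si)=\sum_{\zeta,\theta}X_{\zeta\theta}\,\si\,
X_{\zeta\theta}^*.
\]
The folding map of \cite{K2} is the linear bijection onto $B_k$ given by
\[
\Phi^k(\xi_1\cdot\tilde\xi_2)=\sqrt{\mu_x/\mu_u}\,(\xi_1,\xi_2)
\]
for paths $\xi_1,\xi_2$ of length $k$ from $x$ to $u$. For $X=W_a$, the
reflection rule applied to the right half of the row of $2k$ cells gives
\[
O_a^k(\xi_1\cdot\tilde\xi_2)=\sum_{\zeta,\theta,\eta_1,\eta_2}
c_{\zeta\theta}\,\langle X_{\zeta\theta}\xi_1,\eta_1\rangle\,
\overline{\langle X_{\zeta\theta}\xi_2,\eta_2\rangle}\;
\eta_1\cdot\tilde\eta_2.
\]
Since $c_{\zeta\theta}\sqrt{\mu_y/\mu_v}=\sqrt{\mu_x/\mu_u}$, this says
that $\Phi^kO_a^k=\tilde O_{W_a}\Phi^k$.

Let $\mu$ be the map $\bigoplus_x\si_x\mapsto\bigoplus_x\mu_x\si_x$ on
$B_k$, and set
\[
Q=\sum_{a\in V}\frac{d_a}{w}\,\mu^{-1}\tilde O_{W_a}\mu,\qquad
T=\gamma_2^{-2}\,\mu^{-1}\tilde O_{\tilde W}\mu.
\]
Thus $Q$ is just $P^k$ transported to $B_k$ by $\mu^{-1}\Phi^k$. Each
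term of $Q$ is a positive map and $\tilde O_{W_1}$ is the identity, so
\begin{equation}\label{faithful}
Qh\ge h/w\qquad\text{for all $h\ge0$ in $B_k$.}
\end{equation}

We need two facts about $T$.

\begin{lemma}\label{limit}
We have $T^m\to Q$ as $m\to\infty$. Consequently $QT=TQ=Q$, and the range
of $Q$ is the set of fixed points of $T$.
\end{lemma}

\begin{proof}
Stacking two connections composes their operators $X_{\zeta\theta}$,
adding them takes the union of the two families of operators, and an
equivalence transforms the family by a unitary scalar matrix. Hence
$\tilde O_{XY}=\tilde O_Y\tilde O_X$ and
$\tilde O_{X\oplus Y}=\tilde O_X+\tilde O_Y$, and $\tilde O_X$ depends
only on the class of $X$. It follows that
$(\tilde O_{\tilde W})^m=\sum_aL_a^m\tilde O_{W_a}$, and (\ref{PF}) gives
the limit.
\end{proof}

\begin{lemma}\label{key}
We have $E_n(\si^{(n+1)})=(T\si)^{(n)}$ for all $\si\in B_k$ and
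$n\ge0$.
\end{lemma}

\begin{proof}
Let $\pi\cdot\xi\cdot\theta$ be a path from $*$ with $2n$ steps down,
then $k$ steps to the right, and then two steps down. By (\ref{basis}),
it is identified with
$\sum_\zeta\pi\cdot\zeta\cdot(\tilde W_{\zeta\theta}\xi)$. Therefore
\[
\langle\si^{(n+1)}(\pi\cdot\xi\cdot\theta),
\pi'\cdot\xi'\cdot\theta\rangle
=\delta_{\pi,\pi'}\sum_\zeta
\langle\tilde W_{\zeta\theta}^*\,\si\,\tilde W_{\zeta\theta}\,\xi,
\xi'\rangle,
\]
and (\ref{E}) gives $E_n(\si^{(n+1)})=\rho^{(n)}$ with
\[
\rho=\gamma_2^{-2}\sum_{\zeta,\theta}\frac{\mu_v}{\mu_u}\,
\tilde W_{\zeta\theta}^*\,\si\,\tilde W_{\zeta\theta}.
\]
A row of $\tilde W=W\bar W$ turned upside down is again a row of
$\tilde W$, so the reflection rule says that
$\tilde W_{\tilde\zeta\tilde\theta}
=c_{\zeta\theta}\tilde W_{\zeta\theta}^*$. As $\tilde\zeta$ goes from $y$
to $x$, we obtain
\[
\rho=\gamma_2^{-2}\sum_{\zeta,\theta}\frac{\mu_y}{\mu_x}\,
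\tilde W_{\tilde\zeta\tilde\theta}\,\si\,
\tilde W_{\tilde\zeta\tilde\theta}^*=T\si.\qedhere
\]
\end{proof}

We can now prove the theorem of Kawahigashi.

\begin{theorem}\label{main}
Let $W$ be a bi-unitary connection, not necessarily flat, whose
subfactors have finite depth, and let $k\ge1$. Then
$\Ran Q=\mu^{-1}\Phi^k(\Ran P^k)$ is a unital $*$-subalgebra of $B_k$,
and $\si\mapsto\si_*$ is a $*$-isomorphism from it onto
$A'_{\infty,0}\cap A_{\infty,k}$. Thus the range of $P^k$ is naturally
identified with the $k$th higher relative commutant of
$A_{\infty,0}\subset A_{\infty,1}$.
\end{theorem}

\begin{proof}
Let $\si\in\Ran Q$, so that $T\si=\si$. Put $h=T(\si^*\si)-\si^*\si$ and
$D_n=\si^{(n+1)}-\si^{(n)}$. By Lemma \ref{key}, we have
$E_n(\si^{(n+1)})=\si^{(n)}$, and hence
\[
E_n(D_n^*D_n)=E_n\bigl((\si^*\si)^{(n+1)}\bigr)-(\si^*\si)^{(n)}=h^{(n)}
\qquad(n\ge0).
\]
Taking $n=n_0$ shows that $h\ge0$. We also have $Qh=0$ because $QT=Q$,
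so $h=0$ by (\ref{faithful}). Since $E_n$ is faithful, every $D_n$
vanishes, that is,
\begin{equation}\label{flat}
\si_*=\si^{(0)}=\si^{(1)}=\si^{(2)}=\cdots.
\end{equation}
Conversely, (\ref{flat}) implies $T\si=\si$ by Lemma \ref{key} with
$n=n_0$. So $\Ran Q$ is the unital $*$-subalgebra on which all the maps
(\ref{field}) agree. By (\ref{flat}), the element $\si_*$ commutes with
every $A_{2n,0}$, and it determines $\si^{(n_0)}$ and hence $\si$. Thus
$\si\mapsto\si_*$ embeds $\Ran Q$ into $A'_{\infty,0}\cap A_{\infty,k}$.

For surjectivity, let $z\in A'_{\infty,0}\cap A_{\infty,k}$. Then
$E_n(z)$ commutes with $A_{2n,0}$, so for $n\ge n_0$ we have
$E_n(z)=(\rho_n)^{(n)}$ for a unique $\rho_n\in B_k$, and
$\|\rho_n\|\le\|z\|$. Lemma \ref{key} and $E_nE_{n+1}=E_n$ give
$\rho_n=T\rho_{n+1}$. As $B_k$ is finite dimensional, Lemma \ref{limit}
now gives
\[
\rho_n-Q\rho_n=(T^m-Q)\rho_{n+m}\longrightarrow0\qquad(m\to\infty).
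\]
So every $\rho_n$ lies in $\Ran Q$, and $\rho_n=T\rho_{n+1}=\rho_{n+1}$.
Call this common value $\si$. By (\ref{flat}), we have $E_n(z)=\si_*$ for
all $n\ge n_0$. Since $E_n(z)\to z$ in the $2$-norm of the trace, we
conclude that $z=\si_*$.
\end{proof}

\begin{remark}
Condition (\ref{flat}) says that $\si$ is a flat field. The inverse of
our identification sends $\si_*$ to
$(\Phi^k)^{-1}(\bigoplus_x\mu_x\si_x)$, so it is the one constructed in
\cite{K2}. The proof also shows that each element of
$A'_{\infty,0}\cap A_{\infty,k}$ lies in $A_{0,k}$ and comes from a flat
field, which is Ocneanu's compactness theorem for $W$. The embedding
$B_k\subset B_{k+1}$ commutes with the maps (\ref{field}), so the
identifications for different $k$ are compatible with the inclusions of
the higher relative commutants.
\end{remark}

\begin{remark}
The proof adapts to infinite depth, where $P^k$ is not defined. Give
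$B_k$ the faithful trace $\tau=\sum_{x,u}\mu_x\mu_u\Tr_{x,u}$, where
$\Tr_{x,u}$ is the usual trace on $\End(\Path^k_{x,u})$, and do the same
for the fields on $\cG'$ with sources in $V_1$. Define $\tilde O_W$ and
$\tilde O_{\bar W}$ between these two algebras by the same formula as
before. The reflection rule shows that the adjoint of
$S=\gamma_2^{-1}\mu^{-1}\tilde O_W\mu$ for these traces is
$\gamma_2^{-1}\mu^{-1}\tilde O_{\bar W}\mu$, so $T=S^*S$. By Lemma
\ref{key}, the map $T$ is unital and contractive for the operator norm.
Hence $\tau\circ T=\tau$, the eigenvalues of $T$ lie in $[0,1]$, and
$T^m$ tends to the orthogonal projection onto the fixed points of $T$.
Take this projection as $Q$, and use $\tau(h)=0$ in place of
(\ref{faithful}). The proof above then identifies the fixed points of $T$
with $A'_{\infty,0}\cap A_{\infty,k}$, in agreement with \cite{J2},
\cite{DGGJ}. In the finite depth case, we see that $P^k$, transported to
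$B_k$, is the $\tau$-preserving conditional expectation onto the flat
fields.
\end{remark}

\begin{example}
The degenerate case $k=0$ shows the classical argument behind the proof.
Here $B_0$ is the algebra of functions on $V_0$, and $T$ is the two-step
transition operator of the random walk on $\cH$ which follows an edge
from $x$ to $y$ with probability $\mu_y/(\gamma_2\mu_x)$. Lemma \ref{key}
is the Markov property, and $h$ is the variance of a harmonic function
after two steps. The theorem reduces to the facts that harmonic functions
of this walk are constant and that $A_{\infty,0}$ is a factor.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH}
M. Asaeda and U. Haagerup,
Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$
and $(5+\sqrt{17})/2$,
\emph{Comm. Math. Phys.} \textbf{202} (1999), 1--63.

\bibitem{BMWSHV}
N. Bultinck, M. Mari\"en, D. J. Williamson, M. B. \c Sahino\u glu,
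J. Haegeman and F. Verstraete,
Anyons and matrix product operator algebras,
\emph{Ann. Physics} \textbf{378} (2017), 183--233.

\bibitem{DGGJ}
P. Das, M. Ghosh, S. Ghosh and C. Jones,
Unitary connections on Bratteli diagrams, arXiv:2211.03822.

\bibitem{EK}
D. E. Evans and Y. Kawahigashi,
\emph{Quantum Symmetries on Operator Algebras},
Oxford University Press, 1998.

\bibitem{FR}
D. Farenick and M. Rahaman,
Bures contractive channels on operator algebras, arXiv:1704.00376.

\bibitem{I}
M. Izumi,
Non-commutative Markov operators arising from subfactors,
in \emph{Operator Algebras and Applications},
Adv. Stud. Pure Math. \textbf{38} (2004), 201--217.

\bibitem{J1}
V. F. R. Jones, Index for subfactors,
\emph{Invent. Math.} \textbf{72} (1983), 1--25.

\bibitem{J2}
V. F. R. Jones, Planar algebras, I, arXiv:math/9909027.

\bibitem{J3}
V. F. R. Jones, The annular structure of subfactors,
in \emph{Essays on Geometry and Related Topics},
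Monogr. Enseign. Math. \textbf{38} (2001), 401--463.

\bibitem{K1}
Y. Kawahigashi,
A remark on matrix product operator algebras, anyons and subfactors,
arXiv:1907.12169.

\bibitem{K2}
Y. Kawahigashi,
Projector matrix product operators, anyons and higher relative commutants
of subfactors, arXiv:2102.04562.

\bibitem{K3}
Y. Kawahigashi,
The zipper condition for $4$-tensors in two-dimensional topological order
and the higher relative commutants of a subfactor arising from a
commuting square, arXiv:2511.10080.

\bibitem{K4}
Y. Kawahigashi,
Quantum $6j$-symbols arising from a subfactor of finite index and finite
depth and the zipper condition for $4$-tensors in two-dimensional
topological order, arXiv:2611.02582.

\bibitem{O}
A. Ocneanu,
\emph{Quantum Symmetry, Differential Geometry of Finite Graphs and
Classification of Subfactors},
University of Tokyo Seminary Notes \textbf{45}
(recorded by Y. Kawahigashi), 1991.

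\bibitem{S}
N. Sato,
Two subfactors arising from a non-degenerate commuting square: an answer
to a question raised by V. F. R. Jones,
\emph{Pacific J. Math.} \textbf{180} (1997), 369--376.

\end{thebibliography}
\end{document}
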